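# An elementary proof of the sizes of long optimal constant-composition codes of weight three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chee, Ling, Ling and Shen determined the size of an optimal constant-composition code of weight three for all sufficiently large lengths. We give a short, self-contained proof of their theorem. It uses no asymptotic existence theorem for designs and no computer search. One tripling construction, started from six explicit codes, treats the three nontrivial families together.

## 1. Introduction

A word in $\mathbb Z_q^n$ has *composition* $\bar w=[w_1,\dots,w_{q-1}]$ if each nonzero symbol $i$ occurs in it exactly $w_i$ times. Let $A_q(n,d,\bar w)$ be the largest size of a set of such words with pairwise Hamming distances at least $d$. We prove the main theorem of Chee, Ling, Ling and Shen [2, Theorem 13].

**Theorem.** *For all sufficiently large $n$:*

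(i) $\displaystyle A_3(n,4,[2,1])=\begin{cases}\left\lfloor \frac n2\left\lfloor\frac{n-1}2\right\rfloor\right\rfloor, & n\equiv0,1,2\pmod 4,\\[4pt] \frac{(n-1)^2}4+\left\lfloor\frac{n-3}{12}\right\rfloor, & n\equiv 3\pmod 4;\end{cases}$

(ii) $A_4(n,3,[1,1,1])=n(n-1)$;

(iii) $A_4(n,4,[1,1,1])=n\lfloor (n-1)/2\rfloor$;

(iv) $A_4(n,5,[1,1,1])=n$.

### Previous work

Svanström [9] proved the upper bounds in (i), and attained them for even $n$ and for $n=7,11$. For $n\equiv1\pmod4$, part (i) is also a digraph decomposition problem of the kind studied by Hartman and Mendelsohn [5]. There are three previous treatments of the theorem or of large parts of it.

* **The original proof [2]** uses Wilson's existence theorem for pairwise balanced designs (PBDs) [10] and the Chowla–Erdős–Straus theorem on orthogonal Latin squares. It also uses existence results for group divisible designs with block sizes 5 and 9, several previously determined PBD-closures, and short codes found by computer.
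* **Chee, Ge and Ling [3]** determined the sizes for all lengths, apart from four values of $n$ in (iii). They build on [2], using further existence theorems for designs and further computer searches.
* **Chee, Gao, Kiah, Ling, Zhang and Zhang [4]** obtained results for general compositions. These include (ii), the odd case of (iii), and the case $n\equiv1\pmod 4$ of (i), but not the case $n\equiv3\pmod4$. The deductions are short, but they rest on the Lamken–Wilson decomposition theorem [7], which generalizes Wilson's theorem, and on Hartmann's strengthening of it [6].

### What is new

The contribution is the proof, which assumes no result from design theory or coding theory. It has three main steps.

1. An explicit construction on four-partite graphs (Lemma 4) gives a tripling rule for code lengths.
2. A short congruence argument shows that this rule, with two starting codes per family, reaches all large admissible lengths (Proposition 5). This replaces the theorems of Wilson and Lamken–Wilson.
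3. One code on 14 points (Lemma 6) replaces the group divisible designs used in [2] for $n\equiv3\pmod4$.

We obtain no new values of $A_q$. Our threshold for $n$ is effective but not optimized; for short lengths, see [2, 3].

Several ingredients are classical: Bose's triple systems [1], a Skolem sequence [8], Paley tournaments, truncated transversal designs, and prolongation of Latin squares. Proving periodicity first and then reaching every residue class is Wilson's strategy [10]. The shortening step in (iii) and the code in (iv) come from [2]. Everything we use is proved below, including Svanström's results.

## 2. Codes on graphs

We call coordinates *points*. Write $\{a,b;c\}$ for the word with symbol 1 at $a$ and $b$ and symbol 2 at $c$. Write $(a,b,c)$ for the word with symbols $1,2,3$ at $a,b,c$ respectively. The distance between two words of weight three is

* at least 4, if their supports share at most one point;
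* 2 plus the number of shared points where they differ, if their supports share exactly two points;
* at most 3, if their supports coincide.

We consider three types of code, corresponding to (i), (ii) and (iii). Each type comes with constants $\rho,u,g,s$.

| Type | Composition | Distance | $\rho$ | $u$ | $g$ | $s$ | $ug+1,\ us+1$ |
|---|---|---|---|---|---|---|---|
| I | $[2,1]$ | 4 | $1/2$ | 4 | 5 | 1 | 21, 5 |
| II | $[1,1,1]$ | 3 | $2$ | 1 | 7 | 8 | 8, 9 |
| III | $[1,1,1]$ | 4 | $1$ | 2 | 5 | 13 | 11, 27 |

A *code on a graph* $G$ is a code whose supports are triangles of $G$. Call $G$ *good*, for a given type, if it carries a code of that type with $\rho\,e(G)$ words, where $e(G)$ is the number of edges. Our main task is to show that $K_{um+1}$ is good for all large $m$.

**Lemma 1 (gluing).** *A union of codes of one type on edge-disjoint graphs is a code of that type. Hence an edge-disjoint union of good graphs is good.*

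*Proof.* Triangles in edge-disjoint graphs share at most one point. ∎

*Remark.* This is also the observation behind the PBD-closure theorem [2, Theorem 1]. Words of weight $w$ supported in edge-disjoint cliques are at distance at least $2w-2$. Suppose that $K_n$ decomposes into cliques $K_{k_i}$, each carrying a code of composition $\bar w$, distance $d\le 2w-2$ and size at least $ck_i(k_i-1)$. Then the union is such a code of size at least $\sum_i ck_i(k_i-1)=cn(n-1)$.

Regard each edge as two opposite arcs. Say that the word $\{a,b;c\}$ *uses* the four arcs $a\to b$, $b\to a$, $a\to c$, $b\to c$ (compare [4]). Two distinct words of composition $[2,1]$ are at distance less than 4 exactly when they both have symbol 1 at some point and their supports share another point. This is the same as using a common arc. So **a graph is good for type I exactly when some set of words uses each of its arcs once.**

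**Lemma 2.** *The following graphs are good for type I.*

(a) *For $L\ge5$, the graph on $\mathbb Z_L$ joining points that differ by $\pm1$ or $\pm2$.*

(b) *For $4\mid L$, an $L$-cycle together with two nonadjacent points, each joined to the whole cycle. For $L=4$ this graph is $K_{2,2,2}$.*

*Proof.* (a) Take the words $\{z-1,z+1;z\}$ for $z\in\mathbb Z_L$.

(b) Let the cycle be $\mathbb Z_L$ and call the extra points $\infty_0,\infty_2$. For each even $z$, put $\infty=\infty_{z\bmod 4}$ and take
$$\{\infty,z;\,z+1\},\qquad \{z+1,z+2;\,\infty\},\qquad\{\infty,z+3;\,z+2\}.$$
These words use the eight arcs between $\infty$ and $z,\dots,z+3$. They also use the cycle arcs $z\to z+1$, $\ z+1\leftrightarrow z+2$ and $z+3\to z+2$. As $z$ varies, every arc is used once. ∎

## 3. Six starting codes

**Lemma 3.** *For each type, $K_{ug+1}$ and $K_{us+1}$ are good.*

*Proof.* **Type I, lengths 5 and 21.** Lemma 2(a) gives $K_5$. On $\mathbb Z_{21}$, take all translates of the words $\{a,b;0\}$ with
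$$(a,b)=(13,14),\ (6,8),\ (9,12),\ (7,11),\ (10,15).$$
These pairs have differences $1,\dots,5$ and partition $\{6,\dots,15\}=\{\pm6,\dots,\pm10\}$. So every arc is used once.

**Type II, lengths $q=8,9$.** Choose $\theta\in\mathbb F_q$ outside the prime field. The elements $(\alpha,\beta,\gamma)=(1,\theta,-1-\theta)$ are distinct and nonzero, and their sum is 0. Take the $q(q-1)$ nonconstant solutions $(a,b,c)$ of
$$\alpha a+\beta b+\gamma c=0.$$
Each has three distinct entries. Two words at distance less than 3 would agree in two entries or differ by a transposition of entries. But two entries determine the third. A transposition, say of $a$ and $b$, changes the left side by $(\alpha-\beta)(b-a)\neq0$.

**Type III, lengths $q=11,27$.** Choose nonzero squares $\alpha,\beta,\gamma\in\mathbb F_q$, not all equal, with sum 0. In $\mathbb F_{11}$ take $1,1,9$. In $\mathbb F_{27}=\mathbb F_3(\theta)$, where $\theta^3=\theta+1$, take $\theta$, $\theta^3=\theta+1$ and $\theta^9=\theta+2$. These are squares because $\theta^{13}=\theta(\theta+1)(\theta+2)=\theta^3-\theta=1$.

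Take the $q(q-1)/2$ words $(a,b,c)$ such that
$$(b-a,\ c-b,\ a-c)=r(\alpha,\beta,\gamma)\quad\text{for some nonzero square } r.$$
Read each word as a directed triangle $a\to b\to c\to a$. Since $-1$ is a nonsquare, two words that share an edge traverse it in the same direction. If they agree at one end of the edge, they therefore agree at both. They then have the same $r$ and are equal.

It remains to exclude distinct words with the same support. Such words would be cyclic shifts of each other, so $(\alpha,\beta,\gamma)=\lambda(\beta,\gamma,\alpha)$ for some $\lambda$. Then $\lambda^3=1$, and $\lambda=1$ because $3\nmid q-1$. This gives $\alpha=\beta=\gamma$, a contradiction. ∎

## 4. The tripling construction

**Lemma 4.** *For each type, $K_{ut,ut,ut,ux}$ is good whenever $t\ge5$ is odd and $0\le x\le t$.*

*Proof.* Split the $i$th part into *cells* $C_i(y)$, $y\in\mathbb Z_t$. Every cell has $u$ points, except that $t-x$ cells of the fourth part are empty. For $p\in\{0,1,2\}$, the *blocks of layer $p$* are the subgraphs induced on
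$$C_1(y)\cup C_2(z)\cup C_3(y+z+p)\cup C_4(y-z+2p),\qquad y,z\in\mathbb Z_t .$$
Each block is a $K_{u,u,u}$ or a $K_{u,u,u,u}$. The blocks have two properties.

**(P1)** *Two cells from different parts lie in exactly one block of each layer. In particular, each layer decomposes the graph.* This holds because 2 is invertible modulo $t$.

**(P2)** *No triangle lies in two blocks.* Indeed, the four cell indices $w_1,\dots,w_4$ of a block satisfy
$$w_3-w_1-w_2=p,\quad w_4-w_1+w_2=2p,\quad w_3+w_4-2w_1=3p,\quad w_4-w_3+2w_2=p.$$
As $t$ divides none of $1,2,3,4,6$, any three indices determine $p\in\{0,1,2\}$. They then determine the block, by (P1).

We also fix triangle decompositions of two small graphs. For $K_{2,2,2}$, label the points of each part by $0,1$ and take the triangles with even label sum. For $K_{2,2,2,2}$, take the translates of $\{0,1,3\}$ in $\mathbb Z_8$, the parts being the classes modulo 4.

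**Type I ($u=4$).** Replace every point of these two decompositions by two points. This decomposes $K_{4,4,4}$ and $K_{4,4,4,4}$ into copies of $K_{2,2,2}$, so both graphs are good by Lemma 2(b). Now glue the blocks of layer 0.

**Type II ($u=1$).** Let $a,b,c$ denote the points of a block in the first three parts, and $d$ its fourth point if it has one. Choose directed triangles as follows.

* In layer 0, take $abc$ if there is no $d$. Otherwise take $abd$, $bcd$ and $cad$.
* In layer 1, take $acb$.

By (P1), every arc lies in exactly one chosen triangle. By (P2), the chosen triangles have distinct vertex sets. Take the three cyclic shifts of each as words. This gives as many words as arcs, that is, twice as many as edges.

Shifts of one triangle are at distance 3. Words from different triangles cannot agree at two support points, since the triangles would then share an arc. So the code has distance 3.

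**Type III ($u=2$).** Order the two points of each nonempty cell. Copy the fixed triangle decompositions onto all blocks, respecting the order of the parts and the order within cells. Each of the three layers now decomposes the graph into triangles. By (P2), no triangle is repeated, so there are as many triangles as edges.

Turn each triangle of layer $p$ into a word, reading the symbols $1,2,3$ modulo 3:

* a point in part $i\le3$ gets the symbol $i+p$;
* a point in part 4 gets the symbol $j+p$, where $j$ is the part that the triangle misses.

Suppose that two triangles share an edge. Then they belong to different layers $p\ne p'$. If the edge meets part 4, they are copies of the same triangle of $K_{2,2,2,2}$, so they miss the same part $j$. In every case, their symbols differ by $p-p'\not\equiv0\pmod 3$ at both ends of the edge. So the code has distance 4. ∎

**Proposition 5.** *For each type, $K_{um+1}$ is good for all sufficiently large $m$.*

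*Proof.* Let $S=\{m\ge0: K_{um+1}\text{ is good}\}$. Trivially $0\in S$, and $g,s\in S$ by Lemma 3. The set $S$ obeys two rules.

**(A)** *If $t,x\in S$, where $t\ge5$ is odd and $x\le t$, then $3t+x\in S$.*

Add one new point to $K_{ut,ut,ut,ux}$, and place a complete graph on each part together with the new point. This decomposes $K_{u(3t+x)+1}$ into good graphs.

**(B)** *$3kg\in S$ for every odd $k\geq1$.*

Bose's triples on $\mathbb Z_k\times\mathbb Z_3$ are
$$\{(y,0),(y,1),(y,2)\}\qquad\text{and}\qquad\{(y,i),\,(z,i),\,(\tfrac{y+z}2,i+1)\}\quad(y\ne z).$$
They cover each pair once, since any two of $y$, $z$, $\frac{y+z}2$ determine the third. Replace each of the $3k$ points by $ug$ points, and add one new point. This decomposes $K_{3kgu+1}$ into copies of $K_{ug,ug,ug}$ and $K_{ug+1}$, which are good by Lemmas 4 and 3.

The rest is arithmetic. In each row of the table, $g$ is odd, $\gcd(s,3g)=1$, and $0,g,s$ represent all three classes modulo 3.

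Let $x\in S$. By (B), and (A) with $t=3kg$, we have $x+9gk\in S$ for all large odd $k$. Applying this again, to one fixed such element of $S$, gives all large even $k$ as well. So $S$ contains all large members of every class modulo $9g$ that it meets. Let $R\subseteq\mathbb Z_{9g}$ be the set of these classes.

Since $s\in S$ and $9g$ is odd, $S$ contains arbitrarily large odd $t\equiv s\pmod{9g}$. Rule (A) therefore gives $R+3s\subseteq R$. As $\gcd(3s,9g)=3$, the set $R$ is a union of classes modulo 3. It contains $0$, $g$ and $s$, so $R=\mathbb Z_{9g}$. ∎

## 5. Proof of the theorem

Given a code of length $n$, let $r(v)$ be the number of words with symbol 1 at the point $v$. The sum of all $r(v)$ is the size of the code for composition $[1,1,1]$, and twice the size for $[2,1]$. If the distance is 4, two words counted by $r(v)$ share no other support point. So in that case
$$r(v)\le\lfloor (n-1)/2\rfloor. \tag{1}$$

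### Part (ii)

Two words counted by $r(v)$ have symbol 2 at different points, so $r(v)\le n-1$. This gives the upper bound, and Proposition 5 attains it.

### Part (iii)

The upper bound follows from (1), and Proposition 5 attains it for large odd $n$. For large even $n$, take a code of length $n+1$ with $(n+1)n/2$ words. Delete one point and all words whose supports contain it. By (1), applied to each of the three symbols, at most $3n/2$ words are lost. At least $n(n-2)/2$ remain.

### Part (iv)

Here $r(v)\le1$, which gives the upper bound. For $n\ge7$, take the words $(z,z+1,z+3)$, $z\in\mathbb Z_n$. The differences $\pm1,\pm2,\pm3$ are distinct, so two supports share at most one point. The two words have different symbols at such a point, so their distance is at least 5.

### Part (i) for $n\not\equiv3\pmod4$

The upper bound follows from (1). Proposition 5 attains it for large $n\equiv1\pmod4$. For $n=2m$, take the following words on $\mathbb Z_m\times\mathbb Z_2$:
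$$\{(y,i),(z,i);\,(y+z,i+1)\},\qquad y\ne z. \tag{2}$$
Each word is determined by any one of its arcs. So this is a code, and it has the required $m(m-1)$ words.

### Part (i) for $n\equiv3\pmod4$

Define the *deficit* of a type I code $\mathcal C$ on a graph $G$ to be $\delta=e(G)/2-|\mathcal C|$. Exactly $4\delta$ arcs are unused, and deficits add under gluing. The claimed value of $A_3(n,4,[2,1])$ equals
$$\left\lfloor \frac{n(n-1)}4-\frac n6\right\rfloor .$$
So we must show that every code on $K_n$ has $\delta\ge n/6$, and that for large $n$ some code has $\delta<n/6+1$.

**Upper bound.** Write $n=2m+1$, with $m$ odd. By (1), $r(v)\le m$ for all $v$. Also
$$\sum_v\bigl(m-r(v)\bigr)=nm-2|\mathcal C|=2\delta,$$
so at most $2\delta$ points have $r(v)<m$.

A word uses one arc into each of its points with symbol 1, and two arcs into its point with symbol 2. If $r(v)=m$, an odd number of the $2m$ arcs into $v$ are therefore used, and so one is unused. Thus at most $4\delta$ points have $r(v)=m$. Together these counts give $n\le6\delta$.

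**Construction.** Call a length $h\equiv3\pmod4$ *attained* if $K_h$ carries a code of deficit less than $h/6+1$.

First, $3$, $7$ and $11$ are attained. For odd $m$, replace $y+z$ in (2) by $(y+z)/2$. The result is still a code, and it uses no arc between $(y,0)$ and $(y,1)$. Add a point $\infty$ and the $m$ words $\{(y,0),(y,1);\infty\}$. This gives a code of length $2m+1$ with $m^2$ words. Its deficit $m/2$ is less than $(2m+1)/6+1$ for $m=1,3,5$.

**Lemma 6.** *$K_{4,4,4,2}$ carries a type I code of deficit 2.*

*Proof.* Identify the three large parts with the classes modulo 3 in $\mathbb Z_{12}$. The edges between them have differences $\pm1,\pm2,\pm4,\pm5$.

* Differences $\pm1,\pm2$ form a good graph, by Lemma 2(a).
* Differences $\pm5$ form a 12-cycle. With the two remaining points, it forms a good graph, by Lemma 2(b).
* Differences $\pm4$ form four triangles. One word on each gives total deficit $4\cdot\frac12=2$. ∎

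Now let $h=4x+3$ be attained. We claim that $h+12t$ is attained for every large odd $t$. As in rule (A), decompose $K_{h+12t}$ into one $K_h$, three copies of $K_{4t+1}$, and one $K_{4t,4t,4t,4x+2}$. The copies of $K_{4t+1}$ are good by Proposition 5.

Decompose the four-partite graph into the blocks of layer 0, as in Lemma 4. This time give the fourth part $x$ cells of size 4, one cell of size 2, and $t-x-1$ empty cells. Property (P1) does not depend on the cell sizes. Exactly $t$ blocks contain the cell of size 2, and each of them carries a code of deficit 2 by Lemma 6. All other blocks are copies of $K_{4,4,4}$ or $K_{4,4,4,4}$, which are good.

After gluing, the length has grown by $12t$ and the deficit by $2t=12t/6$. This proves the claim.

Applying the claim once or twice shows that $h+12k$ is attained for all large $k$, odd or even. Taking $h=3,7,11$ covers all large $n\equiv3\pmod4$. This completes the proof of the theorem. ∎
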